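\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\example}{\par\smallskip\noindent{\sc Example.}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
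\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Conductors and the additivity of\\ non-commutative Fitting invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fo$ be the valuation ring of a $p$-adic field. We determine all finite groups $G$ for which non-commutative Fitting invariants over $\fo[G]$ turn direct sums into products. For odd $p$ this happens precisely when $p$ does not divide the order of the commutator subgroup. For $p=2$ there is exactly one further family, whose smallest member is the group ring over $\Z_2$ of the quaternion group of order $8$. We also settle the same problem for completed group algebras, and we decide when additivity holds up to the central conductor.
\end{abstract}

\section*{Introduction}

Let $M$ and $N$ be finitely presented modules over a commutative ring. Then the Fitting ideal of $M\oplus N$ is the product of the Fitting ideals of $M$ and $N$. Using reduced norms in place of determinants, Nickel \cite{Ni-Fitting} attached a maximal Fitting invariant $\Fitt_\La(M)$ to every finitely generated module over an order $\La$ in a separable algebra, and the theory was developed further by Johnston and Nickel \cite{JN}. In this setting one always has an inclusion
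\begin{equation}\label{eqn:inclusion}
  \Fitt_\La(M)\cdot\Fitt_\La(N)\subseteq\Fitt_\La(M\oplus N),
\end{equation}
and $\La$ is called \emph{Fitting-additive} if (\ref{eqn:inclusion}) is an equality for all $M$ and $N$.

The question of which orders have this property is taken up in Nickel's survey \cite{Ni-Notes} of results and open problems on Fitting invariants. Products of matrix rings over commutative rings are Fitting-additive, and so are maximal orders over complete discrete valuation rings. On the other hand, additivity can fail for a hereditary order which is not maximal (see \cite{JN, Ni-Notes}). The orders that matter in arithmetic are the group rings $\fo[G]$ and the completed group algebras $\fo[[G]]$, where $\fo$ is the valuation ring of a finite extension $K$ of $\Q_p$. These are products of matrix rings over commutative rings if $p$ does not divide the order of the commutator subgroup $G'$. To our knowledge it has remained open which of the others are Fitting-additive.

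We solve this problem completely. Write $Q_8$ for the quaternion group of order $8$. Our main result, Theorem \ref{thm:main}, says that for a finite group $G$ the ring $\fo[G]$ is Fitting-additive if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $p$ does not divide $|G'|$;
\item $p=2$, the group $G$ is a semi-direct product $H\rtimes Q_8$ with $|H|$ odd, and $[K(\theta):\Q_2]$ is odd for every $Q_8$-invariant irreducible character $\theta$ of $H$.
\end{enumerate}
Thus the known sufficient condition (a) is necessary for all odd $p$, but not for $p=2$. For instance, $\Z_2[Q_8]$ is Fitting-additive, whereas $\Z_2[Q_8\times C_2]$ is not. No exceptions occur for the completed group algebras of the groups $H\rtimes\Z_p^d$ with $H$ finite and $d\geq 1$: here condition (a) is necessary and sufficient for every $p$.

We use the conductor formula of Jacobinski \cite{Jacobinski}, of which Nickel \cite{Ni-Conductor} proved an analogue for completed group algebras. It identifies the conductor of a maximal order into a group algebra with a multiple of its dual under the reduced trace. In \cite{Ni-Conductor} the invariance of the trace under conjugation is used to show that the central conductor does not depend on the maximal order. The same invariance applies to the full conductors $\ff_1$ and $\ff_2$ of two maximal orders. They are conjugate, and so they give the same upper bound for the Fitting invariants of $\fo[G]/\ff_1$ and $\fo[G]/\ff_2$. The Fitting invariant of the direct sum, however, also detects their relative position. It follows that a Fitting-additive group ring lies in only one maximal order. This may be viewed as a general form of the hereditary example mentioned above.

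Two difficulties remain. First, for $p=2$ there are group rings which lie in a unique maximal order although $|G'|$ is even. For these (\ref{eqn:inclusion}) becomes an equality in each simple component, and the answer depends on congruences between the components. Secondly, a completed group algebra may have only skewfields in its total ring of fractions, so that the above argument does not apply to it directly. We deal with this by passing to finite quotients.

Section 1 collects what we need about Fitting invariants. In section 2 we compare the conductors of two maximal orders and describe the group rings that lie in only one. The main theorem is proved in section 3. In section 4 we show that the failure of additivity is either unbounded or bounded by the central conductor, and we treat completed group algebras.

\section{Fitting invariants and maximal orders}

Throughout, $p$ is a prime and $K$ is a finite extension of $\Q_p$ with valuation ring $\fo$, maximal ideal $\fp=\pi\fo$ and residue field $k$. Modules are finitely generated left modules. We write $\zeta(\La)$ for the center of a ring $\La$, and we regard the elements of $\La^b$ as rows. By an \emph{order} we mean an order $\La$ over $\fo[[T_1,\dots,T_d]]$, for some $d\geq0$, in a separable algebra $A$ over the field of fractions. Only the case $d=0$ is needed in sections 2 and 3.

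Let $\nr\colon M_b(A)\to\zeta(A)$ be the reduced norm. The $\zeta(\La)$-module $\mc I(\La)$ generated by the $\nr(X)$ with $X\in M_b(\La)$, $b\geq1$, is a subring of $\zeta(A)$.

\begin{defi}
For a $\La$-module $M$ put
$$\mc N_\La(M):=\{\nr(X)\mid b\geq1,\ X\in M_b(\La),\ M\text{ is a quotient of }\La^b/\La^bX\}.$$
The Fitting invariant $\Fitt_\La(M)$ is the $\zeta(\La)$-module generated by $\mc N_\La(M)$.
\end{defi}

Block diagonal matrices show that $\Fitt_\La(M)$ is an ideal of $\mc I(\La)$ and that (\ref{eqn:inclusion}) holds.

\begin{rem}
This is the invariant denoted by $\Fitt^{\max}_\La(M)$ in \cite{Ni-Fitting, Ni-Conductor, Ni-Notes}. Indeed, the matrices $X$ in the definition are exactly the $b\times b$ submatrices of presentations $\La^a\to\La^b\onto M$. Moreover, two surjections from free modules onto $M$ differ, after adding free summands, by a product of elementary matrices. So any finitely many elements of $\mc N_\La(M)$ come from a single presentation.
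\end{rem}

\begin{lem}\label{lem:formal}
Commutative orders are Fitting-additive. A product $\La_1\times\La_2$ is Fitting-additive if and only if both factors are, and $M_n(\La)$ is Fitting-additive if and only if $\La$ is.
\end{lem}

\begin{proof}
If $\La$ is commutative, then $\Fitt_\La(M)$ is the classical Fitting ideal, and additivity follows from the Laplace expansion. In general we may replace $X$ by $\diag(X,1,\dots,1)$ without changing its reduced norm or its cokernel. Hence Fitting invariants over a product are computed factor by factor. For the same reason it suffices to use matrices whose size is divisible by $n$. As $M_b(M_n(\La))=M_{bn}(\La)$, modules over $\La$ and $M_n(\La)$ which correspond under Morita equivalence have the same Fitting invariant.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $\La\onto\bar\La$, $x\mapsto\bar x$, be a surjective homomorphism of orders. Suppose that the induced map on centers extends to a ring homomorphism $\varphi\colon\mc I(\La)\to\mc I(\bar\La)$ with $\varphi(\nr(X))=\nr(\bar X)$ for all square matrices $X$ over $\La$. Then for every $\bar\La$-module $M$ the ideal $\Fitt_{\bar\La}(M)$ is generated by $\varphi(\Fitt_\La(M))$. In particular, $\bar\La$ is Fitting-additive if $\La$ is.
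\end{lem}

\begin{proof}
The module $M$ is a quotient of $\La^b/\La^bX$ if and only if it is a quotient of $\bar\La^b/\bar\La^b\bar X$. Since every matrix over $\bar\La$ lifts to $\La$, we get $\varphi(\mc N_\La(M))=\mc N_{\bar\La}(M)$.
\end{proof}

The hypothesis clearly holds for $\bar\La=\La\ve$ if $\ve$ is a central idempotent of $A$.

Now let $\La$ be an $\fo$-order and let $\ve$ be a primitive central idempotent of $A$. We recall some facts from \cite[\S\S 12--14, 17]{Reiner}. We have $A\ve\simeq M_m(D)$ for a skewfield $D$. The latter has a unique maximal order $\De$, which is local. Its radical is generated by a prime element $\Pi$, and $k_D:=\De/\Pi\De$ is a finite field. If $v$ denotes the normalized valuation of $\zeta(D)$, then $v(\nr(\Pi))=1$. Every maximal order in $M_m(D)$ is conjugate to $M_m(\De)$, and the non-zero two-sided ideals of $M_m(\De)$ are the $\Pi^tM_m(\De)$ with $t\geq0$. Finally, every square matrix over $D$ can be made diagonal by multiplying it on both sides with invertible matrices over $\De$. Hence for a maximal order $\fM$ in $A\ve$ we have
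\begin{equation}\label{eqn:length}
  v(\nr(X))=\ell(\fM^b/\fM^bX),\qquad X\in M_b(\fM),
\end{equation}
where $\ell$ is the length as an $\fM$-module, and both sides may be infinite. For a $\La$-module $M$ we put
$$v_\ve(M):=\min\{v(x\ve)\mid x\in\Fitt_\La(M)\}.$$

\begin{lem}\label{lem:length}
Let $\fM$ be a maximal order in $A\ve$ containing $\La\ve$. Then
$$v_\ve(M)\geq\ell(\fM\otimes_\La M)$$
for every $\La$-module $M$. Equality holds if $\fM=M_m(\De)$ and $\La\ve=M_m(\La_0)$ for an order $\La_0\subseteq\De$. In particular, it holds if $m=1$.
\end{lem}

\begin{proof}
If $M$ is a quotient of $\La^b/\La^bX$, then $\fM\otimes_\La M$ is a quotient of $\fM^b/\fM^bX$. So the inequality follows from (\ref{eqn:length}).

For the second assertion we may assume that $\fM\otimes_\La M$ has finite length. Let $R$ be the kernel of a surjection $\La^b\onto M$. Then $R\ve$ is an $M_m(\La_0)$-submodule of $M_m(\La_0)^b$. It therefore consists of all $m\times mb$ matrices with rows in a certain submodule $R_0$ of $\La_0^{mb}$, and $\ell(\fM\otimes_\La M)$ is the length of the $\De$-module $\De^{mb}/\De R_0$. Thus $\De R_0$ is free of rank $mb$, and by Nakayama's lemma it has a basis contained in $R_0$. Arrange this basis into $b$ elements of $R\ve$ and lift these to $R$. The lifts are the rows of a matrix $X\in M_b(\La)$ with $\nr(X)\in\mc N_\La(M)$ and $v(\nr(X)\ve)=\ell(\fM\otimes_\La M)$.
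\end{proof}

We will also use the following well known description of the group algebras of $p$-nilpotent groups (compare \cite[\S4]{JN}). Let $G=H\rtimes P$, where $H$ is a finite group of order prime to $p$ and $P$ is a pro-$p$-group. Assume that $G$ has an open central subgroup isomorphic to $\Z_p^d$ for some $d\geq0$, so that $\fo[[G]]$ is an order. Let $\Irr(H)$ be the set of irreducible characters of $H$ over an algebraic closure of $K$. For $\theta\in\Irr(H)$ let $e(\theta)$ be the associated idempotent, $P_\theta$ the stabilizer of $\theta$ in $P$, and $\fo_\theta$ the valuation ring of $K(\theta)$. Let $\ve_\theta\in\fo[H]$ be the sum of the conjugates of $e(\theta)$ over $K$.

\begin{lem}\label{lem:blocks}
With this notation the following hold.
\begin{enumerate}[(i)]
\item If $P_\theta=P$, then $\ve_\theta$ is central in $\fo[[G]]$ and $\fo[[G]]\ve_\theta\simeq M_{\theta(1)}(\fo_\theta[[P]])$.
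\item Let $e$ be the sum of those $e(\theta)$ for which $P_\theta$ is abelian. Then $e$ is a central idempotent of $\fo[[G]]$, and $\fo[[G]]e$ is a product of matrix rings over commutative rings.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $n=\theta(1)$. As $p\nmid|H|$, we have $\fo[H]\ve_\theta\simeq M_n(\fo_\theta)$ and $p\nmid n$. The group $P$ fixes every Galois conjugate of $e(\theta)$. Hence it acts on $M_n(\fo_\theta)$ by $\fo_\theta$-algebra automorphisms, through a finite quotient $\bar P$. These automorphisms are inner. The obstruction to lifting the action to a homomorphism $\rho\colon\bar P\to\GL_n(\fo_\theta)$ lies in $H^2(\bar P,\fo_\theta^\times)$, and taking determinants shows that it is killed by $n$. It therefore vanishes. Now $x\mapsto\rho(x)^{-1}x$ is a homomorphism from $P$ to the units of the centralizer of $\fo[H]\ve_\theta$, and it induces an isomorphism $M_n(\fo_\theta)\otimes_{\fo_\theta}\fo_\theta[[P]]\simeq\fo[[G]]\ve_\theta$.

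(ii) The characters in question are permuted by $G$ and by the Galois group over $K$, so $e$ is central in $\fo[[G]]$. Put $B=\fo[[G]]e$, and let $\fo'$ be obtained from $\fo$ by adjoining the $|H|$-th roots of unity. Then $\fo'\otimes_\fo B$ has one factor for each $P$-orbit of characters $\theta$ with $P_\theta$ abelian. This factor is a matrix ring of degree $[P:P_\theta]$ over $\fo'[[H\rtimes P_\theta]]e(\theta)$, and so by (i) it is a matrix ring over the commutative ring $\fo'[[P_\theta]]$. By faithfully flat descent $B$ is an Azumaya algebra over $\zeta(B)$. But $\zeta(B)$ is a finite product of complete local rings with finite residue fields. Over such a ring every Azumaya algebra is a matrix ring, by Wedderburn's theorem and the lifting of idempotents.
\end{proof}

\section{Conductors and direct sums}

In this section $G$ is a finite group, $\La=\fo[G]$ and $A=K[G]$. Let $\fM$ be a maximal order containing $\La$. Jacobinski's conductor formula \cite{Jacobinski}, \cite[Theorem 27.8]{CR} states that
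\begin{equation}\label{eqn:jacobinski}
  \ff(\fM):=\{x\in A\mid\fM x\subseteq\La\}=\bigoplus_\ve\frac{|G|}{\chi_\ve(1)}\,\fD^{-1}(\fM\ve/\fo).
\end{equation}
Here $\ve$ runs through the primitive central idempotents of $A$, we write $\chi_\ve$ for an absolutely irreducible character belonging to $\ve$, and $\fD^{-1}(\fM\ve/\fo)$ is the dual of $\fM\ve$ with respect to the reduced trace from $A\ve$ to $K$. In particular, $\ff(\fM)$ is a two-sided ideal of $\fM$. As the reduced trace is invariant under conjugation, two maximal orders $\fM_1$ and $\fM_2$ containing $\La$ satisfy
\begin{equation}\label{eqn:conjugate}
  \ff(\fM_2)\ve=u\,\ff(\fM_1)\ve\,u^{-1}\quad\text{whenever}\quad\fM_2\ve=u\,\fM_1\ve\,u^{-1},\ u\in(A\ve)^\times.
\end{equation}
Note that $u$ need not normalize $\La\ve$.

\begin{theo}\label{thm:two-orders}
Let $\fM_1$ and $\fM_2$ be maximal orders containing $\La$, and put $M_i:=\La/\ff(\fM_i)$. Let $\ve$ be a primitive central idempotent of $A$ with $\fM_1\ve\neq\fM_2\ve$. Then for all $r\geq1$ we have
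$$v_\ve(M_1^r\oplus M_2^r)\leq v_\ve(M_1^r)+v_\ve(M_2^r)-r,$$
and the left-hand side is finite. In particular, there is no non-zero integer $c$ such that
$$c\cdot\Fitt_\La(M\oplus N)\subseteq\Fitt_\La(M)\cdot\Fitt_\La(N)$$
for all $\La$-modules $M$ and $N$ of finite cardinality.
\end{theo}

\begin{proof}
We may identify $A\ve$ with $M_m(D)$ in such a way that
$$\fM_1\ve=M_m(\De),\qquad\fM_2\ve=uM_m(\De)u^{-1},\qquad u=\diag(\Pi^{a_1},\dots,\Pi^{a_m})$$
with integers $a_1\geq\dots\geq a_m$. Since the two orders are distinct, we have $m\geq2$ and $a_1>a_m$. Put $\ff_i=\ff(\fM_i)\ve\subseteq\ff(\fM_i)$ and write $\ff_1=\Pi^tM_m(\De)$. By (\ref{eqn:conjugate}) the ideal $\ff_2$ consists of the matrices whose $(i,j)$-entry lies in $\Pi^{t+a_i-a_j}\De$ for all $i,j$. For $i=1,2$ the $\fM_i\ve$-module $\fM_i\ve\otimes_\La M_i=\fM_i\ve/\ff_i$ has length $mt$. So Lemma \ref{lem:length} gives
\begin{equation}\label{eqn:lower}
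  v_\ve(M_i^r)\geq rmt.
\end{equation}

Let $E_{ij}$ be the matrix units in $M_m(D)$ and consider
$$X:=\begin{pmatrix}
\Pi^t(E_{11}+\dots+E_{m-1,m-1}) & \Pi^{t+a_m-a_1}E_{m1}\\[2pt]
\Pi^tE_{1m} & \Pi^t(E_{22}+\dots+E_{mm})
\end{pmatrix}\in M_2(A\ve).$$
The entries of the first column lie in $\ff_1$ and those of the second in $\ff_2$. Hence $X$ belongs to $M_2(\La)$, and $M_1\oplus M_2$ is a quotient of $\La^2/\La^2X$. Viewed as a $2m\times2m$ matrix over $D$, the matrix $X$ has exactly one non-zero entry in each row and each column. One of these is $\Pi^{t+a_m-a_1}$, and all the others are $\Pi^t$. Thus
$$v(\nr(X)\ve)=2mt-(a_1-a_m)\leq2mt-1.$$
Taking $r$ copies of $X$ we obtain $v_\ve(M_1^r\oplus M_2^r)\leq2rmt-r$. Together with (\ref{eqn:lower}) this proves the inequality. An integer $c$ as in the theorem would satisfy $v(c)\geq r$ for all $r$, and so $c=0$.
\end{proof}

It remains to consider group rings that lie in only one maximal order.

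\begin{prop}\label{prop:unique}
Suppose that $\La=\fo[G]$ is contained in a unique maximal order. Then $G=H\rtimes P$, where $p\nmid|H|$ and $P$ is a $p$-group. Moreover, either $P$ is abelian, or else $p=2$, the degree $[K:\Q_2]$ is odd and $P\simeq Q_8\times C_2^n$ for some $n\geq0$.
\end{prop}

\begin{proof}
Let $\fM$ be the maximal order containing $\La$, and let $\ve$ be a primitive central idempotent. Write $\fM\ve=\mathrm{End}_\De(L)$, where $L$ is a free right $\De$-module of rank $m$. Then $W_\ve:=L/L\Pi$ is a $k_D[G]$-module of dimension $m$ over $k_D$. We claim that
\begin{equation}\label{eqn:simple}
  W_\ve\text{ is a simple }k_D[G]\text{-module}.
\end{equation}
Otherwise there is a $\La$-stable $\De$-lattice $L'$ strictly between $L\Pi$ and $L$. It is not stable under $\fM\ve$, and so $\mathrm{End}_\De(L')\times\fM(1-\ve)$ is a second maximal order containing $\La$. This proves (\ref{eqn:simple}).

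The homogeneous components of the socle of the $k[G]$-module $W_\ve$ are $k_D$-subspaces. By (\ref{eqn:simple}), $W_\ve$ is therefore a direct sum of copies of one simple $k[G]$-module $S_\ve$. By the Brauer--Nesbitt theorem, $S_\ve$ is the only composition factor of any finite quotient of a $\La$-lattice in $A\ve$. If $S_\ve$ is the trivial module, then $G$ acts trivially on $W_\ve$, and (\ref{eqn:simple}) forces $m=1$.

Let $\ve_0$ be the sum of those $\ve$ for which $S_\ve$ is trivial. Then $\ve_0\neq0$, and $A\ve_0$ is a product of skewfields. The finite $\La$-modules
$$\La\ve_0/(\La\cap A\ve_0)\quad\text{and}\quad\La(1-\ve_0)/(\La\cap A(1-\ve_0))$$
are isomorphic but have no composition factor in common. Hence they vanish, and $\ve_0\in\La$. An element of $G$ of order prime to $p$ acts trivially on each $\La\ve_0/\fp^j\La\ve_0$, and so on $\La\ve_0$. If $H$ denotes the kernel of the action of $G$ on $\La\ve_0$, it follows that $G/H$ is a $p$-group. Since $\La\ve_0$ is a non-zero projective $\fo[H]$-module with trivial action, $p$ does not divide $|H|$. Thus $G=H\rtimes P$ for a Sylow $p$-subgroup $P$.

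The trivial module is the only simple $k[P]$-module. Therefore $K[P]=K[G/H]$ is a factor of $A\ve_0$, and so it is a product of skewfields. In particular, the idempotent $|U|^{-1}\sum_{x\in U}x$ is central for every subgroup $U$ of $P$, which means that all subgroups of $P$ are normal. By Dedekind's theorem \cite[Theorem 12.5.4]{Hall} either $P$ is abelian, or $p=2$ and $P\simeq Q_8\times C_2^n$. In the second case the quaternion algebra $(-1,-1)_K$ is a factor of $K[P]$. As $(-1,-1)_{\Q_2}$ has Hasse invariant $1/2$, this algebra is a skewfield if and only if $[K:\Q_2]$ is odd.
\end{proof}

\section{A criterion for additivity}

For the next two propositions let $p=2$ and let $[K:\Q_2]$ be odd. We write $D$ for the skewfield $(-1,-1)_K$, so that $k_D$ is the quadratic extension of $k$. Let $\sigma$ be its non-trivial automorphism over $k$, and denote reduction modulo $\Pi$ by a bar. Then
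\begin{equation}\label{eqn:norm-mod-p}
  \nr(X)\bmod\fp=N_{k_D/k}(\det\bar X),\qquad X\in M_b(\De).
\end{equation}
To see this, let $E$ be the unramified quadratic extension of $K$, and lift $\sigma$ to $E$. We may write $\De=\fo_E\oplus\fo_E\Pi$ with $\Pi^2=\pi$ and $\Pi x=\sigma(x)\Pi$ for $x\in E$. The reduced norm of $X=X_0+X_1\Pi$ is the determinant of $\left(\begin{smallmatrix}X_0&X_1\\ \pi\sigma(X_1)&\sigma(X_0)\end{smallmatrix}\right)$, which is block triangular modulo $\pi$. Note also that the elements of $Q_8\subseteq\De^\times$ are congruent to $1$ modulo $\Pi$, since $k_D^\times$ has odd order.

We shall use twice the uniqueness of projective covers over a local order $\La$: if $\La^a\onto M$ is a projective cover with kernel $R$, then every surjection $\La^b\onto M$ has kernel $R\oplus\La^{b-a}$ after a change of basis. Such a change of basis multiplies reduced norms by a unit of $\mc I(\La)$.

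\begin{prop}\label{prop:Q8xC2}
The order $\fo[Q_8\times C_2]$ is not Fitting-additive.
\end{prop}

\begin{proof}
Let $\La$ be the projection of $\fo[Q_8\times C_2]$ to the product $D\times D$ of the two non-commutative simple components. By Lemma \ref{lem:quotient} it suffices to show that the local order $\La$ is not Fitting-additive. An element $g\in Q_8$ maps to $(g,g)$, and the generator of $C_2$ maps to $(1,-1)$. Hence every $(x,y)\in\La$ has $\bar x=\bar y\in k$. So $\La$ is contained in both of the orders
$$\La_1:=\{(x,y)\in\De\times\De\mid\bar y=\bar x\},\qquad\La_2:=\{(x,y)\in\De\times\De\mid\bar y=\sigma(\bar x)\}.$$
By (\ref{eqn:norm-mod-p}) the reduced norm of a square matrix over $\La_1$, or over $\La_2$, lies in the ring
$$T:=\{(s,t)\in\fo\times\fo\mid s\equiv t\bmod\fp\}.$$
As $\zeta(\La)\subseteq T$, we also have $\mc I(\La)\subseteq T$.

Put $f=16$. By (\ref{eqn:jacobinski}) we have $f(\De\times\De)\subseteq\La$, so we may form $M_i:=\La/f\La_i$ for $i=1,2$. Suppose that $M_i$ is a quotient of $\La^b/\La^bX$. After a change of basis the rows of $X$ lie in $f\La_i\oplus\La^{b-1}$. Then $X=X_0\cdot\diag(f,1,\dots,1)$ with $X_0\in M_b(\La_i)$, and so $\nr(X)\in f^2T$. We conclude that
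$$\Fitt_\La(M_1)\cdot\Fitt_\La(M_2)\subseteq f^4T.$$

Now choose $w,w^*\in\De$ with $\bar w\notin k$ and $\overline{w^*}=\sigma(\bar w)$. The rows of
$$X:=f\cdot\begin{pmatrix}(1,1)&(1,1)\\(w,w)&(w,w^*)\end{pmatrix}$$
lie in $f\La_1\oplus f\La_2$, so that $\nr(X)\in\Fitt_\La(M_1\oplus M_2)$. The first component of $f^{-1}X$ is singular, whereas the second is invertible modulo $\Pi$. Thus $\nr(X)=f^4(0,s)$ with $s\in\fo^\times$, and this does not belong to $f^4T$.
\end{proof}

\begin{prop}\label{prop:Q8}
The order $\La=\fo[Q_8]$ is Fitting-additive.
\end{prop}

\begin{proof}
Let $V$ be the quotient of $Q_8$ by its center. Then $S:=\fo[V]$ is a commutative local ring, whose maximal ideal we call $\fm$. We have $K[Q_8]=K[V]\times D$ and $\La\subseteq S\times\De$. For an element, a row or a matrix $X$ over $\La$ we write $X'$ and $X''$ for its images over $S$ and $\De$. Thus $\nr(X)=(\det X',\nr(X''))$, and $\mc I(\La)\subseteq S\times\fo$.

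For $t\in\fo$ and $g\in Q_8$ the $\fo$-algebra $\mc I(\La)$ contains
$$t-\nr(t)=(0,t-t^2)\qquad\text{and}\qquad\nr(g)-1=(g'-1,0).$$
Taking $t=\pi$ we find that $\fm\times\fp\subseteq\mc I(\La)$. In particular, $\mc I(\La)$ projects onto both $S$ and $\fo$. If $|k|>2$, we can choose $t$ such that $t-t^2$ is a unit, and then $\mc I(\La)=S\times\fo$. In any case an ideal $J$ of $\mc I(\La)$ with projections $\fa\subseteq S$ and $\fb\subseteq\fo$ satisfies
\begin{equation}\label{eqn:sandwich}
  \fm\fa\times\fp\fb\subseteq J\subseteq\fa\times\fb.
\end{equation}

Let $M_1$ and $M_2$ be $\La$-modules, which we may assume to be non-zero, and put $J:=\Fitt_\La(M_1)\cdot\Fitt_\La(M_2)$. For any $\La$-module $M$ the first projection of $\Fitt_\La(M)$ is the classical Fitting ideal of $S\otimes_\La M$. By Lemma \ref{lem:length} the second projection is $\fp^{\ell(\De\otimes_\La M)}$, where $\fp^\infty=0$. Both turn direct sums into products. Hence $J$ and $\Fitt_\La(M_1\oplus M_2)$ have the same projections $\fa$ and $\fb$, and we are done if $J=\fa\times\fb$. This is the case if $|k|>2$, if $\fb=0$, or if one of the $\Fitt_\La(M_i)$ is an ideal of $S\times\fo$. From now on we assume that none of these holds. In particular, $k=\F_2$ and $k_D=\F_4$.

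Let $M$ be one of the $M_i$, and let $R$ be the kernel of any surjection $\La^b\onto M$. As $\fb\neq0$, there are $r_1,\dots,r_b\in R$ such that $r_1'',\dots,r_b''$ is a $\De$-basis of $\De R''$. Let $B\in M_b(\De)$ be the matrix with these rows. By (\ref{eqn:length}), $\nr(B)$ generates the second projection of $\Fitt_\La(M)$. Define an additive map
$$\lambda\colon R\longrightarrow\F_4^b,\qquad r\mapsto\overline{r''B^{-1}}.$$
It sends $r_1,\dots,r_b$ to the standard basis. If $X$ is a $b\times b$ matrix with rows in $R$, and $\lambda(X)$ is obtained by applying $\lambda$ to each row, then (\ref{eqn:norm-mod-p}) gives
\begin{equation}\label{eqn:leading}
  \nr(X'')\,\nr(B)^{-1}\bmod\fp=N_{\F_4/\F_2}(\det\lambda(X)).
\end{equation}

We claim that $\lambda(R)\subseteq\F_2^b$. Suppose instead that the $j$-th coordinate $\omega$ of some $\lambda(r)$ does not lie in $\F_2$. For $x\in R$ let $X(x)$ be the matrix with rows $r_1,\dots,r_{j-1},x,r_{j+1},\dots,r_b$, and consider
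$$y:=\nr(X(r))+\nr(X(r_j))-\nr(X(r+r_j))\in\Fitt_\La(M).$$
The first component of $y$ vanishes, because $\det X(x)'$ is additive in $x$. The three determinants $\det\lambda(X(x))$ are $\omega$, $1$ and $\omega+1$, and each of them has norm $1$. So by (\ref{eqn:leading}) the second component of $y$ is a unit times $\nr(B)$. It follows that $\Fitt_\La(M)$ is the product of its two projections, contrary to our assumption. This proves the claim.

Finally, let $X\in M_b(\La)$ be such that $M_1\oplus M_2$ is a quotient of $\La^b/\La^bX$. We have to show that $\nr(X)\in J$. After a change of basis we may assume that $b=b_1+b_2$ and that the rows of $X$ lie in $R_1\oplus R_2$, where $R_i$ is the kernel of a surjection $\La^{b_i}\onto M_i$. Choose $B_i$ and $\lambda_i$ for $R_i$ as above. Then (\ref{eqn:leading}) holds for $X$ with $B=\diag(B_1,B_2)$ and $\lambda=\lambda_1\oplus\lambda_2$. By the claim $\lambda(X)$ has entries in $\F_2$, on which $N_{\F_4/\F_2}$ is the identity.

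For a subset $I\subseteq\{1,\dots,b\}$ with $b_1$ elements let $X_I$ be the submatrix of $X$ formed by the rows in $I$ and the first $b_1$ columns, and let $Y_I$ be the complementary submatrix. Then $\nr(X_I)\in\Fitt_\La(M_1)$ and $\nr(Y_I)\in\Fitt_\La(M_2)$. Expand both $\det X'$ and $\det\lambda(X)$ along the first $b_1$ columns, and apply (\ref{eqn:leading}) to $X$, $X_I$ and $Y_I$. This yields
$$\nr(X)-\sum_I\pm\,\nr(X_I)\,\nr(Y_I)\in0\times\fp\fb,$$
with the signs of the Laplace expansion. By (\ref{eqn:sandwich}) the right-hand side is contained in $J$. Hence $\nr(X)\in J$.
\end{proof}

We now return to arbitrary $p$ and $K$.

\begin{theo}\label{thm:main}
Let $G$ be a finite group. Then $\fo[G]$ is Fitting-additive if and only if one of the following holds.
\begin{enumerate}[(a)]
\item The prime $p$ does not divide $|G'|$.
\item We have $p=2$ and $G\simeq H\rtimes Q_8$ with $|H|$ odd, and $[K(\theta):\Q_2]$ is odd for every $Q_8$-invariant $\theta\in\Irr(H)$.
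\end{enumerate}
\end{theo}

\begin{rem}
Applied to the trivial character, the condition in (b) says that $[K:\Q_2]$ is odd. So (a) alone is necessary and sufficient if $p$ is odd, and also if $p=2$ and $[K:\Q_2]$ is even.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Let $H$ be the preimage in $G$ of the prime-to-$p$ part of $G/G'$. Then $p\nmid|H|$ and $G=H\rtimes P$ with an abelian $p$-group $P$. So $\fo[G]$ is Fitting-additive by Lemmas \ref{lem:blocks}(ii) and \ref{lem:formal}.

Assume (b). Every proper subgroup of $Q_8$ is abelian. By Lemma \ref{lem:blocks}, $\fo[G]$ is therefore a product of matrix rings over commutative rings and over the rings $\fo_\theta[Q_8]$, where $\theta$ is $Q_8$-invariant. The latter are Fitting-additive by Proposition \ref{prop:Q8}, applied to the field $K(\theta)$. By Lemma \ref{lem:formal} so is $\fo[G]$.

Conversely, suppose that $\fo[G]$ is Fitting-additive. By Theorem \ref{thm:two-orders} it lies in a unique maximal order, and so $G=H\rtimes P$ as in Proposition \ref{prop:unique}. If $P$ is abelian, then $G'\subseteq H$ and (a) holds. Otherwise $p=2$, the degree $[K:\Q_2]$ is odd, and $P\simeq Q_8\times C_2^n$. If $n\geq1$, then $Q_8\times C_2$ is a quotient of $G$, which contradicts Lemma \ref{lem:quotient} and Proposition \ref{prop:Q8xC2}. Thus $P\simeq Q_8$. Let $\theta\in\Irr(H)$ be $P$-invariant. Then $\fo_\theta[Q_8]$ is Fitting-additive by Lemmas \ref{lem:blocks}(i) and \ref{lem:formal}. Theorem \ref{thm:two-orders} and Proposition \ref{prop:unique}, now applied to the group $Q_8$ and the field $K(\theta)$, show that $[K(\theta):\Q_2]$ is odd.
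\end{proof}

\example The ring $\Z_2[Q_8]$ is Fitting-additive, but the group ring over $\Z_2$ of the dihedral group of order $8$ is not. So the property cannot be read off from the character table. Nor is it stable under unramified extension of scalars: if $\zeta_3$ is a primitive cube root of unity, then $\Z_2[\zeta_3][Q_8]$ is not Fitting-additive.

\begin{cor}
Let $G$ be a finite group. Then $\Z_p[G]$ is Fitting-additive for every prime $p$ if and only if $G$ is abelian or $G\simeq Q_8\times C$, where $C$ is abelian of odd order and $2$ has odd multiplicative order modulo the exponent of $C$.
\end{cor}

\begin{proof}
Suppose that $G$ is not abelian and that all $\Z_p[G]$ are Fitting-additive. The odd primes show that $G'$ is a $2$-group, and the prime $2$ gives $G=H\rtimes Q_8$ with $|H|$ odd. As $[H,G]\subseteq H\cap G'=1$, the subgroup $H$ is central. For a linear character $\theta$ of odd order $n$ the degree $[\Q_2(\theta):\Q_2]$ is the order of $2$ modulo $n$. Both implications now follow from Theorem \ref{thm:main}.
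\end{proof}

\section{Consequences of the criterion}

\subsection{Additivity up to the central conductor}

Let $G$ be a finite group, let $\La=\fo[G]$, and let $\fM$ be a maximal order containing $\La$. The central conductor $\mc F(\La):=\zeta(\La)\cap\ff(\fM)$ is an ideal of $\zeta(\fM)$ which contains $|G|$. Multiplication by $\mc F(\La)$ turns Fitting invariants into annihilators (see \cite{JN} and, for completed group algebras, \cite{Ni-Conductor}). We now determine when it also restores additivity.

\begin{cor}\label{cor:conductor}
The following are equivalent.
\begin{enumerate}[(i)]
\item The order $\La$ is contained in a unique maximal order.
\item We have $\mc F(\La)\cdot\Fitt_\La(M\oplus N)\subseteq\Fitt_\La(M)\cdot\Fitt_\La(N)$ for all $M$ and $N$.
\item There is a non-zero integer $c$ such that $c\cdot\Fitt_\La(M\oplus N)\subseteq\Fitt_\La(M)\cdot\Fitt_\La(N)$ for all $M$ and $N$.
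\end{enumerate}
If $p$ is odd, these conditions hold if and only if $p\nmid|G'|$.
\end{cor}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm:two-orders}.

Assume (i), so that $G=H\rtimes P$ as in Proposition \ref{prop:unique}. Let $A\ve\simeq M_m(D)$ be a simple component of $K[G]$, and put $\chi=\chi_\ve$. Since $G/H$ is a $p$-group, only one irreducible Brauer character of $G$ lies over a given irreducible character of $H$ \cite[Theorem 8.11]{Navarro}. So the restriction of $\chi$ to the $p$-regular elements is a multiple of a single irreducible Brauer character $\phi$. The values of $\phi$ then lie in $K(\chi)\simeq\zeta(D)$, and hence the field $k(\phi)$ generated by their reductions embeds into $k_D$. Therefore the simple module $W_\ve$ in (\ref{eqn:simple}) is absolutely simple, and $\phi(1)=m$. It follows that $\La\ve$ modulo its radical is $M_m(k(\phi))$. Lifting matrix units we get $\La\ve=M_m(\La_0)$ for an order $\La_0$ in $D$, and by uniqueness $\fM\ve=M_m(\De)$.

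Lemma \ref{lem:length} now gives $v_\ve(M\oplus N)=v_\ve(M)+v_\ve(N)$ for all $\ve$. In other words, the two sides of (\ref{eqn:inclusion}) generate the same ideal of $\zeta(\fM)$. As $\mc F(\La)\zeta(\fM)\subseteq\zeta(\La)$, this implies (ii). The last assertion follows from Proposition \ref{prop:unique} and Theorem \ref{thm:main}.
\end{proof}

\example The algebra $\Q_2[Q_8\times C_2]$ is a product of skewfields, and so it has only one maximal order. Thus $\Z_2[Q_8\times C_2]$ satisfies the conditions of Corollary \ref{cor:conductor} without being Fitting-additive.

\subsection{Completed group algebras}

Let $G$ be a profinite group with an open central subgroup $\Ga\simeq\Z_p^d$, where $d\geq1$. This includes all groups $H\rtimes\Z_p^d$ with $H$ finite, and in particular the one-dimensional $p$-adic Lie groups considered in \cite{Ni-Conductor}. The completed group algebra $\La=\fo[[G]]$ is an order over $\fo[[\Ga]]$. By a theorem of Schur the commutator subgroup $G'$ is finite.

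\begin{cor}\label{cor:iwasawa}
The order $\La=\fo[[G]]$ is Fitting-additive if and only if $p$ does not divide $|G'|$. If $p$ divides $|G'|$, then there is no non-zero integer $c$ such that $c\cdot\Fitt_\La(M\oplus N)\subseteq\Fitt_\La(M)\cdot\Fitt_\La(N)$ for all $M$ and $N$.
\end{cor}

\begin{proof}
If $p\nmid|G'|$, then as in the finite case $G=H\rtimes P$, with $H$ finite of order prime to $p$ and $P$ an abelian pro-$p$-group. So Lemmas \ref{lem:blocks}(ii) and \ref{lem:formal} apply.

Now suppose that $p$ divides $|G'|$. Put $\Ga_0:=\Ga^{p^2}$ and $\bar G:=G/\Ga_0$. As $G'$ is finite and $\Ga_0$ is torsionfree, $p$ divides $|\bar G'|$. Moreover, $\bar G$ has a central element of order $p^2$, whereas the center of $Q_8\times C_2^n$ has exponent $2$. By Proposition \ref{prop:unique} the ring $\fo[\bar G]$ lies in at least two maximal orders. In view of Theorem \ref{thm:two-orders} it suffices to verify the hypothesis of Lemma \ref{lem:quotient} for $\La\onto\fo[\bar G]$.

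The ring $\La[1/p]$ is a separable algebra over $\fo[[\Ga_0]][1/p]$. A separability idempotent is $|\bar G|^{-1}\sum_g g\otimes g^{-1}$, where $g$ runs through a set of representatives of $\bar G$. Hence $\La[1/p]$ is an Azumaya algebra over its center $Z$ \cite[Chapter II, \S3]{DI}. Let $\fa$ be the ideal of $Z$ generated by the $\gamma-1$ with $\gamma\in\Ga_0$. Then $K[\bar G]=\La[1/p]\otimes_ZZ/\fa$ has center $Z/\fa$. The reduced norm of an Azumaya algebra takes values in the center and commutes with base change \cite[Chapter IV]{KO}. We apply this to the passage to the total ring of fractions and to the map $Z\to Z/\fa$. It follows that $\mc I(\La)\subseteq Z$, and that $Z\to Z/\fa$ restricts to the required homomorphism $\mc I(\La)\to\mc I(\fo[\bar G])$.
\end{proof}

\example Let $p=3$ and let $G=C_9\rtimes\Z_3$, where a topological generator of $\Z_3$ acts by $h\mapsto h^4$. This group was studied by Lau; see the example at the end of \cite[\S3]{Ni-Conductor}. The only non-commutative simple component of the total ring of fractions of $\Z_3[[G]]$ is a skewfield, just as for $\Z_2[Q_8]$. Nevertheless $\Z_3[[G]]$ is not Fitting-additive, since $|G'|=3$.

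\end{document}
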